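\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{\mathcal L^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\mathop{\rm med}\nolimits}
\newcommand{\re}{\mathop{\rm Re}}

\title{Time fractional asymptotics of the heat kernel in a planar medium with random traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fundamental solution of the equation $\tau(x)\partial_tu=a*u-u$ on $\Z^2$ with i.i.d. coefficients $\tau(x)$, that is, the heat kernel of Bouchaud's trap model in its critical dimension. For an arbitrary law of $\tau$ we approximate it pointwise by the kernel of a time fractional equation with explicit memory, and we find the leading correction. For tails of index $\alpha\in(0,1)$ this gives a quenched local limit theorem with Gaussian fluctuations of order $(\log t)^{-1/2}$, and the almost sure logarithmic asymptotics in the region of moderate deviations. We also determine the Lyapunov exponents of a planar random walk in a small, possibly non-integrable, random potential.
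\end{abstract}

\section{Introduction and main results}

Equations with a fractional time derivative are a standard description of sub-diffusion in disordered media. The reasoning behind them is that a particle loses most of its time in traps, and that this loss can be imitated by running a free motion with an independent random clock.

The scheme is as follows. Take a random walk with generator $Au=a*u-u$ and an independent subordinator with Laplace exponent $\Phi$. If the walk is evaluated at the inverse of the subordinator, its law $w(x,t)$ solves
\begin{equation}\label{frac}
\frac d{dt}\int_0^tk(t-s)\big(w(x,s)-w(x,0)\big)ds=Aw(x,t),\qquad w(\cdot,0)=\delta_0,
\end{equation}
where $k$ has Laplace transform $\Phi(\lambda)/\lambda$, see \cite{Chen}. The choice $\Phi(\lambda)=\lambda^\alpha$ gives the Caputo derivative. In this case Kondratiev, Piatnitski and Zhizhina \cite{KPZ}, building on \cite{GKPZ}, described the large time behaviour of $w$ in $\R^d$ region by region. Two-sided estimates for more general clocks were obtained in \cite{CKKW1,CKKW2,CK}.

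In all these works the independence of the clock is postulated. In an actual medium the traps are frozen, and the particle meets the same trap many times. It is then natural to ask whether the pointwise asymptotics of time fractional kernels describe the heat kernel of such a medium, and how accurately.

The basic model is due to Bouchaud \cite{Bou}. In dimension one the answer is negative: the scaling limit is a diffusion in a random environment \cite{FIN}, and the heat kernel keeps fluctuating \cite{ACK}. A transient walk soon forgets the traps it has seen, see e.g. \cite{Burov}. The plane is the borderline case. Up to time $t$ each visited trap is visited about $\log t$ times, and only about $\log t$ traps in the explored region are relevant. Here aging was proved by Ben Arous, \v Cern\'y and Mountford \cite{BCM}, and the quenched functional limit theorem by Ben Arous and \v Cern\'y \cite{BC}. These theorems do not give the heat kernel at a site, the size of the error, or the tails. The local limit theorem of \cite{AT} requires moments of the trap depth. We know of no pointwise asymptotics in the plane for non-integrable traps, and this is the problem addressed here.

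\medskip
Let $a$ be a symmetric probability distribution on $\Z^2$ whose support is finite and generates $\Z^2$, and let $\sigma$ be its covariance matrix. Put
$$
|x|_\sigma=(\sigma^{-1}x,x)^{1/2},\qquad c_\sigma=\frac1{2\pi\sqrt{\det\sigma}},\qquad
\Psi(v,s)=\frac{c_\sigma}s\exp\Big(-\frac{|v|_\sigma^2}{2s}\Big).
$$
For the simple random walk $c_\sigma=1/\pi$. We denote by $S_r$ the walk with generator $A$, by $q(x,r)$ its heat kernel, and by $R_\mu(x)$ the kernel of $(\mu-A)^{-1}$.

The medium is a family $\{\tau_x\}_{x\in\Z^2}$ of i.i.d. random variables with values in $[1,\infty)$. The symbols $\PP$, $\E$ and $\|\cdot\|_n$ (the $L^n$ norm) refer to the medium, while $\mathbf P_x$ and $\mathbf E_x$ refer to walks started at $x$. Let $X_t$ be the process with generator $\tau^{-1}A$. Its heat kernel $p(x,t)=\mathbf P_0(X_t=x)/\tau_x$ solves
$$
\tau_x\,\partial_tp=a*p-p,\qquad \tau p\,|_{t=0}=\delta_0 .
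$$

Given a time scale $T$, define $\rho=\rho(T)$, $\gamma=\gamma(T)$ and $\ell=\ell(T)$ by
\begin{equation}\label{self}
\rho=\E\,\frac{\tau_0}{T+\gamma\tau_0},\qquad \gamma=R_\rho(0),\qquad \ell=\rho^{-1/2}.
\end{equation}
These equations mean that $\E[\tau_0/(\rho T+\rho R_\rho(0)\tau_0)]=1$. Since $\rho R_\rho(0)$ increases from $0$ to $1$, the solution is unique. It is continuous in $T$, and $\rho\to0$, $\gamma\to\infty$ as $T\to\infty$. One may think of $\ell$ as the distance covered by time $T$ and of $\gamma$ as the number of visits to a trap. Set
$$
\zeta_z(\lambda)=\frac{\lambda\tau_z}{1+\gamma\lambda\tau_z},\qquad \Phi(\lambda)=\E\zeta_0(\lambda),\qquad
Q(x,\lambda)=\sum_zR_{\Phi}(x-z)\,(\zeta_z-\Phi)\,R_{\Phi}(z).
$$
Then $\Phi$ is the Laplace exponent that corresponds to $k(t)=\gamma^{-1}\E e^{-t/(\gamma\tau_0)}$. With $\Li$ the inverse Laplace transform in $\lambda$, define for $t>0$
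$$
Y=\Li\big[R_\Phi(x)\big],\quad w=\Li\Big[\frac{\Phi}\lambda R_\Phi(x)\Big],\quad
\Pi=\Li\Big[\frac{\zeta_x}\lambda R_\Phi(x)\Big],\quad Z=-\Li Q .
$$
All four are functions of $(x,t)$ that depend on the parameter $T$. The function $w$ is the solution of \eqref{frac}, and $Y$ is the kernel of the corresponding equation with a source term \cite{CKKW2}. The function $\Pi(x,t)\ge0$ is the time convolution of $Y$ with $\gamma^{-1}e^{-t/(\gamma\tau_x)}$. It depends on the medium only through $\tau_x$, and $\E\Pi=w$. Finally, $Z(x,t)$ is a sum of independent centred random variables.

Our first result needs no assumption on the tail of $\tau_0$.

\begin{theorem}\label{T1}
Let $n\ge2$ and $\eps>0$. There are constants $C$ and $\gamma_0$, depending only on $a$, $n$ and $\eps$, such that the following holds whenever $\gamma(T)\ge\gamma_0$.

\noindent 1) For every $x\in\Z^2$,
$$
\Big\|\sup_{T\le t\le2T}T|p-Y-Z|(x,t)\Big\|_n\le C\gamma^{-1+\eps},\qquad
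\Big\|\sup_{T\le t\le2T}T|Z(x,t)|\Big\|_n\le C\gamma^{-1/2}.
$$
2) We have $\ \E\sum_x|\mathbf P_0(X_T=x)-\Pi(x,T)|\le C\gamma^{-1/2+\eps}$. In particular, the averaged law of $X_T$ is within $C\gamma^{-1/2+\eps}$ of $w(\cdot,T)$ in total variation.
\end{theorem}

Now suppose that
\begin{equation}\label{tail}
\PP(\tau_0>u)\sim u^{-\alpha}\quad\hbox{as }u\to\infty,\qquad 0<\alpha<1.
\end{equation}
Then, as we check in Section \ref{s3},
\begin{equation}\label{scales}
\gamma(t)\sim\alpha c_\sigma\log t,\qquad \rho(t)\sim\frac{\pi\alpha}{\sin\pi\alpha}\,(\alpha c_\sigma\log t)^{\alpha-1}\,t^{-\alpha}.
\end{equation}
We distinguish the following regions:
\begin{itemize}
\item $x$ is bounded;
\item (Subnormal deviations) $1\ll|x|\ll\ell(t)$;
\item (Normal deviations) $x=v\ell(t)(1+o(1))$ with $v\ne0$;
\item (Moderate deviations) $t^{\alpha/2+\eps}\le|x|\le t^{1-\eps}$ for some $\eps>0$.
\end{itemize}
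Let $W_\alpha$ be the density of the inverse $\alpha$-stable subordinator at time $1$, and let
$$
\mathcal Y(v)=\alpha\int_0^\infty\Psi(v,s)\,s\,W_\alpha(s)\,ds,\qquad\hbox{so that}\quad\mathcal Y(0)=\alpha c_\sigma .
$$

\begin{theorem}\label{T2}
Assume \eqref{tail}, and take $T=t$ in the definitions of $Y$ and $w$. The following relations hold as $t\to\infty$.

\noindent 1) For every fixed $x$, almost surely $\ p(x,t)\sim\alpha c_\sigma/t$.

\noindent 2) If $x/\ell(t)\to v\in\R^2$, then $t\,p(x,t)\to\mathcal Y(v)$ in every $L^n(\PP)$. If $v\neq0$, then also $\ell^2w(x,t)\to\int_0^\infty\Psi(v,s)W_\alpha(s)ds$. Almost surely, for all $n\ge1$ and $M>0$,
$$
\ell(t)^{-2}\sum_{|x|\le M\ell(t)}\big|t\,p(x,t)-\mathcal Y(x/\ell(t))\big|^n\to0 .
$$
3) If $x_i/\ell(t)\to v_i\in\R^2$ for $i=1,\dots,j$, then the variables
$$
\sqrt{\gamma(t)}\;t\,\big(p(x_i,t)-Y(x_i,t)\big)
$$
converge jointly in law to $\mathcal Z(v_i)$. Here $\mathcal Z$ is the centred Gaussian field defined in \eqref{Zlim}, and its variance is positive at every point.

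\noindent 4) For every $\eps>0$, almost surely and uniformly in $t^{\alpha/2+\eps}\le|x|\le t^{1-\eps}$,
\begin{equation}\label{MD}
p(x,t)=\exp\Big\{-(2-\alpha)\,\alpha^{\frac\alpha{2-\alpha}}\Big(\frac{c_*|x|_\sigma^2}{2t^\alpha}\Big)^{\frac1{2-\alpha}}(1+o(1))\Big\},
\end{equation}
where $\ c_*=\frac{\pi\alpha}{\sin\pi\alpha}\big(\frac{2\alpha c_\sigma}{2-\alpha}\log\frac t{|x|}\big)^{\alpha-1}$.
\end{theorem}

\begin{remark}{\rm
For $x=vt^\beta$ the exponent in \eqref{MD} is that of \cite[Theorem 1]{KPZ} multiplied by $c_*^{1/(2-\alpha)}$. The factor $c_*$ depends on $\beta$, so it cannot be read off from the scaling limit of \cite{BC}. Statement 3) shows that the exponent $1/2$ in Theorem \ref{T1}\,1) is optimal. The region where $|x|$ is of order $t$ or larger is not treated here.}
\end{remark}

Behind \eqref{MD} there is a statement about random potentials. Let $V_x\ge0$ be finite i.i.d. variables, not almost surely zero. Define $\rho$ and $\gamma$ by \eqref{self} with $\tau_0/T=V_0$. For $e\in\R^2$ with $(\sigma e,e)=1$ put
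$$
u_h(x)=\mathbf E_x\exp\Big\{-\int_0^{H_h}V_{S_r}dr\Big\},\qquad H_h=\inf\{r:(e,S_r)\ge h\}.
$$

\begin{theorem}\label{T3}
For every $\delta>0$ there is $\rho_0=\rho_0(a,\delta)>0$ with the following property. If $\rho<\rho_0$, then all limit points as $h\to\infty$ of $-h^{-1}\log\E u_h(0)$, and almost surely those of $-h^{-1}\log u_h(0)$, lie between $(1-\delta)\sqrt{2\rho}$ and $(1+\delta)\sqrt{2\rho}$.
\end{theorem}

\begin{remark}{\rm
The small potential asymptotics of these Lyapunov exponents was known for integrable potentials \cite{KMZ}. Mountford and Mourrat \cite{MM1,MM2} obtained it without integrability for $d\ge3$. Their formula contains the escape probability of the walk, which vanishes in the plane. Theorem \ref{T3} shows that $1/\gamma$ takes its place. A discrete time potential $V'$ corresponds to $V=e^{V'}-1$.}
\end{remark}

Equation \eqref{self} is a form of the coherent potential approximation \cite{Soven}, and is close to the effective term for perforated domains \cite{CM}. Gaussian corrections to that term were studied for small obstacles in \cite{FOT}. The main point of our proof is that a very small additional mass restores deterministic bounds on the Green function, at the cost of a factor $\log\gamma$ only. One-site perturbations can then be controlled by the usual martingale method, with $1/\gamma$ as the small parameter.

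\section{Approximation by the time fractional kernel}\label{s2}

From now on $\gamma$ is large. Constants $c,C>0$ may depend on $a$, $n$ and $\eps$. Outside Sections \ref{s3} and \ref{s43} they do not depend on the law of $\tau_0$. The standard facts \eqref{A1}--\eqref{A4} on the free walk are collected in the Appendix. In particular $\gamma=c_\sigma\log(1/\rho)+O(1)$, so every positive power of $\rho$ is smaller than every power of $1/\gamma$. Sections \ref{s21}, \ref{s22}, \ref{s41} and \ref{s42} use only $\tau_x\ge0$.

\subsection{A priori bounds for the Green function}\label{s21}

For $\re\lambda>0$ and $m\ge0$ put $V=\lambda\tau$ and
$$
g^m_\lambda(x,y)=\mathbf E_x\int_0^\infty\exp\Big\{-\int_0^r(V_{S_u}+m)\,du\Big\}\mathbf 1_{\{S_r=y\}}\,dr .
$$
This kernel is symmetric, solves $(V+m-A)g^m_\lambda(\cdot,y)=\delta_y$, and satisfies $|g^m_\lambda(x,y)|\le g^m_{\re\lambda}(x,y)\le R_m(x-y)$. By a time change, $g^0_\lambda(0,x)$ is the Laplace transform of $p(x,\cdot)$.

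Fix $\lambda$ and $m>0$, and write $g=g^m_\lambda$. Let $g^{[z]}$ be the same kernel with $\tau_z$ replaced by $0$, and put
$$
\gamma_z=g^{[z]}(z,z),\qquad \kappa_z=\frac{V_z}{1+V_z\gamma_z}.
$$
The resolvent identity for a perturbation of rank one gives
\begin{equation}\label{rank}
g(x,y)=g^{[z]}(x,y)-g^{[z]}(x,z)\,\kappa_z\,g^{[z]}(z,y),\qquad g(z,y)=\frac{g^{[z]}(z,y)}{1+V_z\gamma_z}.
\end{equation}
We also write $b_z=\tau_z/(T+\gamma\tau_z)$. Thus
\begin{equation}\label{b}
0\le b_z\le1/\gamma,\qquad\E b_z=\rho,\qquad\min(1,\gamma\tau_z/T)\le2\gamma b_z .
\end{equation}

\begin{lemma}\label{L1}
Let $\lambda=1/T$, $0<m\le\rho$ and $\rho_m=\E[\tau_0/(T+R_m(0)\tau_0)]$. Then $\rho\gamma/R_m(0)\le\rho_m\le\rho$ and
$$
\E g^m(x,y)\le R_{\rho_m}(x-y).
$$
If moreover $m\ge\rho^3$, then
$$
\E g^{[z]}(z,y)\le2R_{\rho_m}(z-y),\qquad \|g^0(x,y)-g^m(x,y)\|_n\le C\gamma^2m/\rho .
$$
\end{lemma}

\begin{proof}
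The bounds on $\rho_m$ follow from $R_m(0)\ge\gamma$. We have $\gamma_z\le R_m(0)$ and $g^{[z]}\ge g$, and $g^{[z]}$ is independent of $\tau_z$. Hence, by \eqref{rank},
\begin{equation}\label{cav}
\E[V_zg(z,y)]\ge\rho_m\,\E g^{[z]}(z,y)\ge\rho_m\,\E g(z,y).
\end{equation}
So the bounded function $\E g(\cdot,y)$ satisfies $(\rho_m-A)\E g\le\delta_y$, and the maximum principle gives $\E g\le R_{\rho_m}$.

In the same way $\E g(z,y)\ge(1-R_m(0)\rho_m)\E g^{[z]}(z,y)$. For $m\ge\rho^3$ we have $R_m(0)\le4\gamma$, so the factor in brackets is at least $1/2$.

Finally, for $0<s\le m$,
$$
-\partial_sg^s(x,y)=\sum_zg^s(x,z)g^s(z,y)\le R_s(0)\sum_zg^s(x,z).
$$
Here $\|g^s(x,z)\|_n\le R_s(0)^{1-1/n}R_{\rho_s}(x-z)^{1/n}$. By \eqref{A2},
$$
\|\partial_sg^s(x,y)\|_n\le CR_s(0)^2/\rho_s\le CR_s(0)^3/(\rho\gamma).
$$
Integration over $s\in(0,m)$ completes the proof.
\end{proof}

\begin{lemma}\label{L2}
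Let $F$ be a bounded function of the medium. Suppose that for each $z$ there are variables $F_z$ and $U_z$, not depending on $\tau_z$, with $|F-F_z|\le b_zU_z$. Then for $n\ge2$
$$
\|F-\E F\|_n\le C\gamma^{-1/2}\Big[\Big(\rho\sum_z\|U_z\|_n^2\Big)^{1/2}+\Big(\rho\sum_z\|U_z\|_n^n\Big)^{1/n}\Big].
$$
\end{lemma}

\begin{proof}
Reveal the sites one at a time, and let $\mathcal F_{z}$ be generated by the sites that precede $z$. The martingale increments of $F$ satisfy $|d_z|\le(b_z+\rho)\E[U_z|\mathcal F_{z}]$. By \eqref{b}, $\E(b_z+\rho)^j\le C\rho\gamma^{1-j}$ for $j=2$ and $j=n$. It remains to apply the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur},
$$
\Big\|\sum d_z\Big\|_n\le C\Big\|\sum\E[|d_z|^2|\mathcal F_{z}]\Big\|_{n/2}^{1/2}+C\Big(\sum\E|d_z|^n\Big)^{1/n},
$$
together with Minkowski's inequality and $\gamma^{-1+1/n}\le\gamma^{-1/2}$.
\end{proof}

\subsection{Expansion of the Green function}\label{s22}

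Fix $\eps\in(0,1/4)$ and let $I_T=\{\lambda:\re\lambda=1/T,\ |\lambda|\le\gamma^\eps/T\}$. We write $f\lesssim f'$ if $f\le C\gamma^{K\eps}f'$ with an absolute constant $K$.

\begin{proposition}\label{P1}
Let $\lambda\in I_T$, $\mu\in[0,\rho]$, $R=R_{\Phi(\lambda)+\mu}$ and
$$
Q_{xy}=\sum_zR(x-z)(\zeta_z-\Phi)R(z-y).
$$
Then, for all $x,y$ and $n\ge2$,
\begin{equation}\label{P1a}
\|g^\mu_\lambda(x,y)-R(x-y)\|_n\lesssim\gamma^{-1/2},\qquad
\|g^\mu_\lambda(x,y)-R(x-y)+Q_{xy}\|_n\lesssim\gamma^{-1}.
\end{equation}
For $\mu=0$ we also have
\begin{equation}\label{P1b}
\E\sum_{|z|\le\ell\gamma^\eps}|V_z\,g^0_\lambda(z,0)-\zeta_zR(z)|\lesssim\gamma^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $m=\rho\gamma^{-3}$. In Steps 1--4 we prove the same estimates for $g=g^{m+\mu}_\lambda$, and $g^{[z]},\gamma_z,\kappa_z$ refer to this kernel. Let
$$
\Lambda(x)=\Big(1+\log^+\frac\ell{1+|x|}\Big)e^{-c|x|/\ell},
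$$
where $c$ may depend on $n$. Then $\Lambda\le C\gamma$, and $\rho\sum_x\Lambda(x)^j\le C_j$ for every $j\ge1$.

\medskip\noindent{\sl Step 1.} By \eqref{A2},
$$
R_m(0)\le2\gamma,\qquad\rho_m\ge\rho/2,\qquad R_m(x)\le C\log\gamma\,\Big(1+\log^+\frac\ell{1+|x|}\Big).
$$
Also $\re\Phi(\lambda)\ge\rho$, because $|1+\gamma\lambda\tau_0|\ge1+\gamma\tau_0/T$. Hence $|R|\le R_\rho$. Interpolating between the deterministic bound $R_m$ and the first moments in Lemma \ref{L1}, we get for every $n$
\begin{equation}\label{apr}
\|g(x,y)\|_n+\|g^{[x]}(x,y)\|_n+|R(x-y)|\lesssim\Lambda(x-y).
\end{equation}

Next, decompose the path into excursions from $z$. This gives $1/\gamma_z=1+m+\mu-\eta_z$, where $\eta_z$ is the expectation of $\exp\{-\int(V+m+\mu)\}$ along one excursion. Comparison with the case $V=0$ yields
$$
\re(1/\gamma_z)\ge1/R_m(0)\ge1/(2\gamma),\qquad|1/\gamma_z|\le3.
$$
Let $B$ be the disc of radius $\ell^{1/2}$ centred at $z$. An excursion leaves $B$ with probability at most $C/\log\ell\le C/\gamma$. By recurrence and symmetry, it spends expected time $1$ at each site other than $z$. Therefore
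$$
|1/\gamma_z|\le C/\gamma+C\rho|B|+\sum_{y\in B\setminus\{z\}}|V_y| .
$$
By \eqref{b}, the last sum exceeds $1/\gamma$ with probability at most $|B|\,\E\min(1,\gamma|V_0|)\le C\gamma^2/\ell$. So the variable $\Theta_z=\gamma/|\gamma_z|$, which never exceeds $3\gamma$ and does not depend on $\tau_z$, satisfies $\|\Theta_z\|_n\le C$ for every $n$.

Now $|V_z+1/\gamma_z|\ge\tau_z/T+1/(2\gamma)$ and $\kappa_z-\zeta_z=\kappa_z\zeta_z(\gamma-\gamma_z)$. Since $|\zeta_z|\le1/\gamma$, we obtain
\begin{equation}\label{kap}
|\zeta_z|\lesssim b_z,\qquad|\kappa_z|\lesssim b_z\Theta_z,\qquad|\kappa_z-\zeta_z|\lesssim\gamma^{-1}b_z\Theta_z|\gamma_z-\gamma|.
\end{equation}
In particular $|\gamma_z\kappa_z|\lesssim\gamma b_z$. As $\|\gamma b_z\|_n\le(\gamma\rho)^{1/n}$, formulae \eqref{rank} and \eqref{apr} give
\begin{equation}\label{close}
\|g^{[z]}(z,y)-g(z,y)\|_n\lesssim\gamma^{-2}\Lambda(z-y)\lesssim\gamma^{-1}.
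\end{equation}

\medskip\noindent{\sl Step 2.} Apply Lemma \ref{L2} with $F=g(x,y)$ and $F_z=g^{[z]}(x,y)$. By \eqref{rank}, \eqref{apr}, \eqref{kap} and H\"older's inequality, we can take $U_z$ with $\|U_z\|_n\lesssim\Lambda(x-z)\Lambda(z-y)$. Hence
\begin{equation}\label{conc}
\|g(x,y)-\E g(x,y)\|_n\lesssim\gamma^{-1/2}.
\end{equation}
The equation for $g$ and the identity $V_zg(z,y)=\kappa_zg^{[z]}(z,y)$ imply
\begin{equation}\label{mean}
\E g(x,y)-R(x-y)=-\sum_zR(x-z)\,\E\big[\kappa_zg^{[z]}(z,y)+(m-\Phi)g(z,y)\big].
\end{equation}
The expectation on the right is $\lesssim\rho\Lambda(z-y)$ in absolute value, so $|\E g-R|\lesssim1$. Moreover $|R(0)-\gamma|\le|\Phi+\mu-\rho|\sum_zR_\rho(z)^2\lesssim1$. Together with \eqref{close} and \eqref{conc} this yields, for every $n$,
\begin{equation}\label{gam}
\|\gamma_z-\gamma\|_n\lesssim1 .
\end{equation}

\medskip\noindent{\sl Step 3.} We return to \eqref{mean}. By \eqref{kap} and \eqref{gam},
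\begin{equation}\label{repl}
\E\big|(\kappa_z-\zeta_z)g^{[z]}(z,y)\big|\lesssim\rho\gamma^{-1}\Lambda(z-y).
\end{equation}
By independence $\E[\zeta_zg^{[z]}(z,y)]=\Phi\,\E g^{[z]}(z,y)$. In view of \eqref{close} and $m=\rho\gamma^{-3}$, the expectation in \eqref{mean} is therefore $\lesssim\rho\gamma^{-1}\Lambda(z-y)$. Consequently, using \eqref{conc} and \eqref{close},
\begin{equation}\label{first}
\begin{gathered}
|\E g(x,y)-R(x-y)|\lesssim\gamma^{-1},\\
\|g(x,y)-R(x-y)\|_n+\|g^{[x]}(x,y)-R(x-y)\|_n\lesssim\gamma^{-1/2}.
\end{gathered}
\end{equation}
By \eqref{repl} and \eqref{first}, $\E|V_zg(z,0)-\zeta_zR(z)|\lesssim\rho(\gamma^{-1}\Lambda(z)+\gamma^{-1/2})$. Summation over $z$ gives \eqref{P1b} for $g$.

\medskip\noindent{\sl Step 4.} Apply Lemma \ref{L2} again, now with
$$
F=g(x,y)+Q_{xy},\qquad F_z=g^{[z]}(x,y)+Q_{xy}-R(x-z)\zeta_zR(z-y).
$$
We have
$$
F_z-F=g^{[z]}(x,z)\kappa_zg^{[z]}(z,y)-R(x-z)\zeta_zR(z-y).
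$$
Replace the three factors one at a time and use \eqref{apr}, \eqref{kap}, \eqref{gam} and \eqref{first}. This shows that we can take $U_z$ with
$$
\|U_z\|_n\lesssim\gamma^{-1/2}\big(\Lambda(x-z)+\Lambda(z-y)+\Lambda(x-z)\Lambda(z-y)\big).
$$
Hence $\|F-\E F\|_n\lesssim\gamma^{-1}$. Since $\E Q_{xy}=0$, the first line of \eqref{first} gives the second estimate in \eqref{P1a} for $g$.

\medskip\noindent{\sl Step 5.} It remains to remove the mass $m$. By the definition of the kernels, $|g^\mu_\lambda-g^{m+\mu}_\lambda|\le g^0_{1/T}-g^m_{1/T}$. By Lemma \ref{L1} the right-hand side has $L^n$ norm at most $C/\gamma$. This proves \eqref{P1a}.

For \eqref{P1b}, note that $\sum_z(\tau_z/T)g^0_{1/T}(z,0)\le1=\sum_z(\tau_z/T+m)g^m_{1/T}(z,0)$. Therefore
$$
\E\sum_z|V_z|\,|g^0_\lambda-g^m_\lambda|(z,0)\le\gamma^\eps m\sum_z\E g^m_{1/T}(z,0)\le2\gamma^{\eps-3}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

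Fix $\theta\in(\pi/2,3\pi/4)$. Let $D_T=\{|\arg\lambda|\le\theta,\ |\lambda|\ge1/T\}$, and let $\Gamma_T$ be its boundary, oriented upwards. All Laplace transforms considered below are analytic off $(-\infty,0]$ and bounded on $D_T$. For $t>0$ they are inverted by
$$
\Li F(t)=\frac1{2\pi i}\int_{\Gamma_T}e^{\lambda t}F(\lambda)\,d\lambda .
$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{L3}
Let $F$ be a random function of this kind with values in a finite dimensional normed space, and let $n\ge1$. If $\|F(\lambda)\|_n\le\delta$ on $I_T$ and $\|F(\lambda)\|_n\le\gamma^3$ on $D_T$, then
$$
\Big\|\sup_{T\le t\le2T}T|\Li F(t)|\Big\|_n\le C_\eps(\gamma^\eps\delta+\gamma^{-1}).
$$
\end{lemma}

We first obtain bounds on $D_T$. The operator $-\tau^{-1}A$ is bounded, self-adjoint and non-negative in $l^2(\tau)$. Hence $g^0_\lambda(x,y)=\int_{[0,\infty)}(\lambda+u)^{-1}\nu_{xy}(du)$ with spectral measures satisfying $2|\nu_{xy}|\le\nu_{xx}+\nu_{yy}$. On $D_T$ we have $|\lambda+u|\ge c(|\lambda|+u)$, so
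\begin{equation}\label{sec1}
|g^0_\lambda(x,y)|\le C\big(g^0_{1/T}(x,x)+g^0_{1/T}(y,y)\big).
\end{equation}
By Lemma \ref{L1} the $L^n$ norm of the right-hand side is at most $C\gamma$.

The argument of $\zeta_z(\lambda)$ lies between $0$ and $\arg\lambda$, and $|\zeta_z(\lambda)|$ is comparable to $\zeta_z(|\lambda|)\le1/\gamma$. So $|\arg\Phi|\le\theta$ and $|\Phi(\lambda)|$ is comparable to $\Phi(|\lambda|)$. In particular $c\rho\le|\Phi(\lambda)|\le C|\lambda|T\rho$ on $D_T$. By \eqref{A4}, $|R_\Phi|\le C\gamma$ and
\begin{equation}\label{sec2}
\E|\zeta_0|^j\sum_z|R_\Phi(x-z)R_\Phi(z)|^j\le C_j\gamma^{1-j},\qquad j\ge2 .
\end{equation}
Rosenthal's inequality gives $\|Q(x,\lambda)\|_n\le C\gamma^{-1/2}$ on $D_T$. Integrating over $\Gamma_T$ we obtain the bound for $Z$. The bound for $p-Y-Z$ follows from Lemma \ref{L3} with $F=g^0_\lambda(0,x)-R_\Phi(x)+Q(x,\lambda)$ and from \eqref{P1a}, because $\eps$ is arbitrary.

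For statement 2) put $r=\ell\gamma^\eps$ and apply Lemma \ref{L3}, with $n=1$ and the $l^1$ norm, to the vector
$$
F_z=\frac{V_zg^0_\lambda(z,0)-\zeta_zR_\Phi(z)}{\lambda T},\qquad|z|\le r .
$$
Note that $T\Li F_z(t)=\mathbf P_0(X_t=z)-\Pi(z,t)$. The bound on $I_T$ is \eqref{P1b}.

For the bound on $D_T$ we use \eqref{sec1} and the equation $Vg^0_\lambda(\cdot,0)=\delta_0+Ag^0_\lambda(\cdot,0)$. They give
$$
|V_zg^0_\lambda(z,0)|\le C\min(1,|\lambda|\tau_z)\,\Xi_z,
$$
where $\Xi_z$ is $1$ plus a sum of a bounded number of diagonal values of $g^0_{1/T}$. By Lemma \ref{L1} with $m=\rho^3$, we have $\Xi_z\le C\gamma+\Delta_z$ with $\Delta_z\ge0$ and $\E\Delta_z\le C\gamma^2\rho^2$. Together with \eqref{b} this yields $\E\sum_z|F_z|\le Cr^2\gamma^2\rho\le\gamma^3$. Therefore
$$
\E\sum_{|z|\le r}|\mathbf P_0(X_T=z)-\Pi(z,T)|\lesssim\gamma^{-1/2}.
$$

The process $X$ reaches the half-plane $\{(e,x)\ge h\}$ before time $T$ with probability at most $3u_h(0)$, where $u_h$ is taken with $V=\tau/T$. Proposition \ref{P2} below, whose proof does not use Theorem \ref{T1}, applied to four half-planes gives $\E\mathbf P_0(|X_T|>r)\le Ce^{-c\gamma^\eps}$. Since $\Pi\ge0$ and $\sum_z\E\Pi(z,T)=\sum_zw(z,T)=1$, the last two estimates also give $\sum_{|z|>r}\E\Pi(z,T)\lesssim\gamma^{-1/2}$. This completes the proof. \qed

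\section{Subnormal and normal deviations regions}\label{s3}

In this section we assume \eqref{tail} and prove statements 1)--3) of Theorem \ref{T2}. We choose $\theta$ so that $\alpha\theta<\pi/2$.

From $\rho\ge1/(T+\gamma)$ we get $\gamma\le C\log T$. Let $f$ satisfy $f(0)=0$ and $|f'(u)|\le C(1+u)^{-2}$. Integration by parts and dominated convergence give
\begin{equation}\label{rv}
\E f(\gamma\tau_0/T)=(\gamma/T)^\alpha\Big(\int_0^\infty f'(u)u^{-\alpha}du+o(1)\Big).
\end{equation}
For $f(u)=u/(1+u)$ this reads $\gamma\rho\sim(\gamma/T)^\alpha\pi\alpha/\sin\pi\alpha$, and \eqref{scales} follows. Put
$$
f_\lambda(u)=\frac{\lambda u}{1+\lambda u},\qquad\mathfrak n(du)=\frac{\sin\pi\alpha}\pi\,u^{-1-\alpha}du .
$$
Since $\gamma\zeta_0(\lambda/T)=f_\lambda(\gamma\tau_0/T)$, formula \eqref{rv} gives for $\lambda,\lambda'\in\Gamma_1$
\begin{equation}\label{lim}
\frac{\Phi(\lambda/T)}\rho\to\int f_\lambda\,d\mathfrak n=\lambda^\alpha,\qquad
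\frac\gamma\rho\,\E\big[\zeta_0(\lambda/T)\zeta_0(\lambda'/T)\big]\to\int f_\lambda f_{\lambda'}\,d\mathfrak n .
\end{equation}

\medskip\noindent{\sl Step 1. The deterministic kernels.} Let $x/\ell\to v\in\R^2$. Constants have zero inverse transform for $t>0$, so
$$
T\,Y(x,sT)=\frac1{2\pi i}\int_{\Gamma_1}e^{\lambda s}\big(R_{\Phi(\lambda/T)}(x)-R_\rho(x)\big)d\lambda .
$$
By \eqref{A4} the difference in brackets is at most $C|\lambda|$ in absolute value. Since $\re\lambda^\alpha>0$ on $\Gamma_1$, by \eqref{A1} and \eqref{lim} it converges to
$$
\int_0^\infty\Psi(v,r)\big(e^{-r\lambda^\alpha}-e^{-r}\big)dr .
$$
This is true for $v=0$ as well, because the difference of exponentials is $O(r)$ at zero.

The inverse transform of $e^{-r\lambda^\alpha}$ is the one-sided stable density, and its value at time $1$ is $\alpha rW_\alpha(r)$. By scaling,
\begin{equation}\label{Ylim}
T\,Y(x,sT)\to s^{-1}\mathcal Y(vs^{-\alpha/2})\qquad\hbox{uniformly in }s\in[1,2].
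\end{equation}
As $\mathcal Y$ is continuous, the convergence is uniform over $|x|\le M\ell$.

For $v\ne0$ the same argument applies to $w$, by \eqref{A3}. The inverse transform of $\lambda^{\alpha-1}e^{-r\lambda^\alpha}$ at time $1$ is $W_\alpha(r)$, which gives the stated limit of $\ell^2w$.

\medskip\noindent{\sl Step 2. The local limit theorem.} By Theorem \ref{T1}, uniformly in $x$,
$$
\E\sup_{T\le t\le2T}\big(T|p-Y|(x,t)\big)^n\le C(\log T)^{-n/2}.
$$
With \eqref{Ylim} this gives the convergence in $L^n(\PP)$. For $n>2$ the right-hand side is summable along $T=2^j$. Hence the supremum tends to zero almost surely along this sequence. This holds both for a fixed $x$ and for the average of its $n$-th power over $|x|\le2M\ell$. Smaller $n$ follow from H\"older's inequality. Since $\ell(sT)/\ell(T)\to s^{\alpha/2}$ uniformly in $s\in[1,2]$, statements 1) and 2) follow from \eqref{Ylim}.

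\medskip\noindent{\sl Step 3. Fluctuations.} Let $\mathcal R_\omega$ be as in \eqref{A3}. Let $\mathcal W$ be the Gaussian white noise on $\R^2\times(0,\infty)$ with intensity $dz\,\mathfrak n(du)$. Define
\begin{equation}\label{Zlim}
\begin{gathered}
\mathcal Z(v)=\int H(v;z,u)\,\mathcal W(dz,du),\\
H(v;z,u)=-\frac1{2\pi i}\int_{\Gamma_1}e^\lambda\,\mathcal R_{\lambda^\alpha}(v-z)\,\mathcal R_{\lambda^\alpha}(z)\,f_\lambda(u)\,d\lambda .
\end{gathered}
\end{equation}
By Theorem \ref{T1} we may replace $p-Y$ by $Z$ in statement 3). We have $\sqrt\gamma\,TZ(x,T)=\sum_z(\xi_z-\E\xi_z)$ with the independent real variables
$$
\xi_z=-\frac{\sqrt\gamma}{2\pi i}\int_{\Gamma_1}e^\lambda\,\big[R_\Phi(x-z)R_\Phi(z)\zeta_z\big](\lambda/T)\,d\lambda .
$$
By \eqref{sec2} and Minkowski's inequality, $\sum_z\E\xi_z^4\le C/\gamma$. So Lyapunov's condition holds, and it remains to find the limits of the covariances.

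The covariance of the sums corresponding to $x$ and $x'$ is a double integral over $\Gamma_1\times\Gamma_1$. Up to the factor $(2\pi i)^{-2}e^{\lambda+\lambda'}$, the integrand is
$$
\frac\gamma\rho\Big(\E[\zeta_0\zeta_0']-\Phi\Phi'\Big)\cdot\rho\sum_zR_\Phi(x-z)R_\Phi(z)R_{\Phi'}(x'-z)R_{\Phi'}(z).
$$
Here unprimed functions are evaluated at $\lambda/T$ and primed ones at $\lambda'/T$. This expression is bounded, by \eqref{sec2} and the Cauchy--Schwarz inequality. The first factor tends to $\int f_\lambda f_{\lambda'}d\mathfrak n$ by \eqref{lim}. By \eqref{A2} and \eqref{A3}, the function $z\mapsto R_\Phi(\lfloor\ell z\rfloor)$ converges to $\mathcal R_{\lambda^\alpha}$ in $L^4(\R^2)$. So the second factor tends to the corresponding integral over $\R^2$. By dominated convergence the limit covariance is that of $\mathcal Z$.

Finally, let $z\notin\{0,v\}$ and $u\to\infty$. Then $-H(v;z,u)$ tends to the value at time $1$ of the convolution of the positive functions $\Li\mathcal R_{\lambda^\alpha}(v-z)$ and $\Li\mathcal R_{\lambda^\alpha}(z)$. Thus $H\ne0$ on a set of positive measure, and $\mathcal Z(v)$ has positive variance. \qed

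\section{Moderate deviations region}\label{s4}

In this section $V=\tau/T$, and $g^\mu$ stands for $g^\mu_{1/T}$.

\subsection{The upper bound}\label{s41}

\begin{proposition}\label{P2}
For every $\delta>0$ there are $C$ and $\gamma_0$ such that, if $\gamma\ge\gamma_0$, then for all $e$ with $(\sigma e,e)=1$ and all $h>0$
$$
\E u_h(0)\le C\exp\{-(1-\delta)\sqrt2\,h/\ell\}.
$$
\end{proposition}

\begin{proof}
Let $r_0$ bound $|(e,y)|$ for all such $e$ and all $y$ in the support of $a$. Put $D=M\ell$ with a large fixed $M$, and $J=\{x:0<(e,x)<D\}$. Let
$$
\varphi=\E\,\mathbf E_0\exp\Big\{-\int_0^{H_D}(V\mathbf 1_J)(S_r)\,dr\Big\}.
$$
Cut the path at the successive moments at which $(e,S_r)$ has gained $D$ since the previous cut. On each piece keep only the potential in the translate of $J$ by the starting point of that piece. These strips are disjoint. So independence and the strong Markov property give $\E u_h(0)\le\varphi^{\lfloor h/(D+r_0)\rfloor}$. It is therefore enough to show that $\varphi\le3e^{-\sqrt2M}$ for each fixed $M$ and large $\gamma$.

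Let $m=\rho\gamma^{-3}$ and
$$
U(x)=\mathbf E_x\exp\Big\{-\int_0^{H_D}(V\mathbf 1_J+m)(S_r)\,dr\Big\}.
$$
Optional stopping of an exponential martingale gives $\mathbf E_0e^{-mH_D}\ge e^{-C\sqrt m(D+r_0)}$. Hence $\varphi\le\E U(0)+CM\gamma^{-3/2}$.

For $z\in J$ we have $U(z)\ge U^{[z]}(z)/(1+V_zR_m(0))$ and $U^{[z]}\ge U$, as in \eqref{rank}. The argument of \eqref{cav} then shows that
$$
(m+\rho_m\mathbf 1_J-A)\,\E U\le0\quad\hbox{on }\{(e,x)<D\},\qquad\E U=1\quad\hbox{elsewhere}.
$$
Define $\vartheta>0$ by $\sum_ya(y)\cosh(\vartheta(e,y))=1+\rho_m$, and put
$$
\psi(x)=\frac{\cosh\big(\vartheta\,((e,x)-r_0)_+\big)}{\cosh(\vartheta(D-r_0))}.
$$
Then $A\psi=0$ where $(e,x)\le0$, $A\psi\le\rho_m\psi$ on $J$, and $\psi\ge1$ where $(e,x)\ge D$. By the maximum principle $\E U(0)\le\psi(0)\le2e^{-\vartheta(D-r_0)}$. As $\gamma\to\infty$ we have $\rho_m/\rho\to1$, hence $\vartheta\ell\to\sqrt2$. The required bound on $\varphi$ follows.
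\end{proof}

\subsection{The lower bound and the proof of Theorem \ref{T3}}\label{s42}

We call $u$ a supersolution if $u$ is bounded, $u\ge0$ and $(V-A)u\ge0$. Both $u_h$ and, when $\tau\ge1$, $g^0(\cdot,x)$ are supersolutions. Every supersolution satisfies
\begin{equation}\label{harn}
u(x)\ge\frac{a(y-x)}{1+V_x}\,u(y),\qquad u(x)\ge\mu\sum_yg^\mu(x,y)u(y)\quad(\mu>0).
\end{equation}
Let $B(y,s)=\{z\in\Z^2:|z-y|_\sigma\le s\}$. For a finite set $B$, let $\med_Bu$ be the largest number that $u$ equals or exceeds on at least half of $B$.

\begin{lemma}\label{L4}
Let $0\le\tilde g\le g^\mu$ and $L>0$. If
\begin{equation}\label{open}
\sum_{z\in B,\,z'\in B'}\big(L-\tilde g(z,z')\big)_+\le\tfrac18L|B||B'|,
\end{equation}
then $\med_Bu\ge\frac14\mu L|B'|\med_{B'}u$ for every supersolution $u$.
\end{lemma}

\begin{proof}
For at least half of the points $z\in B$ we have $\sum_{z'\in B'}(L-\tilde g(z,z'))_+\le L|B'|/4$. For such $z$, the sum of $g^\mu(z,\cdot)$ over any subset containing at least half of $B'$ is at least $L|B'|/4$. Now apply the second inequality in \eqref{harn}.
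\end{proof}

Fix $\delta,\eta\in(0,1]$ and a large $M$. Consider discs $B,B'$ of radius $\eta\ell$ whose centres are at $\sigma$-distance between $(M-1)\ell$ and $(M+1)\ell$. Take
$$
\mu=\delta\rho,\qquad L=e^{-(1+\delta)\sqrt2M}.
$$
By \eqref{A3}, for large $M$ and then large $\gamma$ we have $R_{\rho+\mu}(z-z')\ge2L$ on $B\times B'$.

Let $\tilde g$ be the kernel $g^\mu$ with the walk killed when its $\sigma$-distance from the centre of $B$ exceeds $M'\ell$. By the strong Markov property and \eqref{A2}, $g^\mu-\tilde g\le L$ on $B\times B'$ if $M'=M'(M,\delta)$ is large. Then $(L-\tilde g)_+\le|g^\mu-R_{\rho+\mu}|$.

Call the pair $(B,B')$ \emph{open} if \eqref{open} holds. This event depends only on the medium within distance $M'\ell$ of the centre of $B$. By \eqref{P1a} and Markov's inequality, for every $j$
\begin{equation}\label{popen}
\PP\big((B,B')\hbox{ is not open}\big)\le C(j,M,\delta,\eta)\,\gamma^{-j}.
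\end{equation}
We have $\mu|B'|\ge c\delta\eta^2$. So if $M\ge M(\delta,\eta)$, Lemma \ref{L4} gives for every open pair
\begin{equation}\label{step}
\med_Bu\ge e^{-(1+2\delta)\sqrt2M}\med_{B'}u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\eta=1$ and $v=\sigma e$. Choose $v'$ with $(e,v')=0$ and $|v'|_\sigma=1$. To each $(i,j)\in\Z^2$ with $i+j$ even assign the disc of radius $\ell$ centred at $\ell(iMv+jv')$. Declare the edge $(i,j)\to(i+1,j\pm1)$ open if the corresponding pair of discs is open.

This oriented percolation has a range of dependence that does not depend on $\gamma$. By \eqref{popen}, its density tends to $1$ as $\gamma\to\infty$. By \cite{LSS}, for large $\gamma$ it dominates an independent percolation of any prescribed density less than $1$. By \cite{Dur}, it then almost surely contains an infinite open oriented path.

Let $B_0$ be the first disc of such a path. After $h/(M\ell)+O(1)$ steps the discs lie in the half-plane where $u_h=1$. By the first inequality in \eqref{harn}, $u_h(0)\ge c'\med_{B_0}u_h$ with a random $c'>0$ that does not depend on $h$. Hence \eqref{step} gives
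$$
\limsup_{h\to\infty}\big(-h^{-1}\log u_h(0)\big)\le(1+2\delta)\sqrt2/\ell\quad\hbox{almost surely}.
$$
The same bound follows for $\E u_h(0)$, since $\E u_h(0)$ is at least half of any median of $u_h(0)$.

The opposite bound for $\E u_h(0)$ is Proposition \ref{P2}. It passes to $u_h(0)$ by Markov's inequality, the Borel--Cantelli lemma and monotonicity in $h$.
\end{proof}

\subsection{Proof of statement 4) of Theorem \ref{T2}}\label{s43}

We assume \eqref{tail} again. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{poly}
\tau_z\le(1+|z|)^{3/\alpha}\quad\hbox{for all but finitely many }z .
\end{equation}

\begin{proposition}\label{P3}
For every $\eps\in(0,\alpha)$, almost surely, as $T\to\infty$,
$$
\log g^0_{1/T}(0,x)=-\sqrt2\,\frac{|x|_\sigma}{\ell(T)}\,(1+o(1))\qquad\hbox{uniformly in }\ T^{\alpha/2+\eps}\le|x|\le T^{1/\eps}.
$$
\end{proposition}

\begin{proof}
The left-hand side is monotone in $T$, and $\ell$ is regularly varying. So it suffices to let $T$ run through a geometric sequence with an arbitrary ratio greater than $1$. Note that $|x|/\ell\ge T^{\eps/2}$ for large $T$.

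Take $e=\sigma^{-1}x/|x|_\sigma$ and $h=|x|_\sigma$. Since $\tau\ge1$, we have $g^0\le R_{1/T}(0)\le T$, and hence $g^0(0,x)\le Tu_h(0)$. The upper bound now follows from Proposition \ref{P2}, Markov's inequality and the Borel--Cantelli lemma, because a factor $T^C$ is negligible. We turn to the lower bound and put $u=g^0(\cdot,x)$.

\medskip\noindent{\sl Step 1. Short steps.} We claim that there are $\eta,c_0>0$ such that almost surely, for all large $T$,
\begin{equation}\label{short}
\med_{B(y,s)}u\ge c_0\med_{B(y',s')}u
\end{equation}
whenever $y\in\Z^2$, $|y|\le T^{2/\eps}$, $T^{\eps/4}\le s\le\eta\ell$, $s/2\le s'\le2s$ and $|y-y'|_\sigma\le s$.

Take $\mu=s^{-2}$. By \eqref{A1} there is $L_0=L_0(a)>0$ with $R_\mu(z-z')\ge L_0$ for $z,z'$ in the two discs. For non-negative numbers $l_v$ we have $1-e^{-\sum l_v}\le\sum(1-e^{-l_v})$. We apply this to the contributions of the individual sites in the definition of $g^\mu$, and use the rank one formula for each site. This gives
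$$
R_\mu(z-z')-g^\mu(z,z')\le\sum_vR_\mu(z-v)\,\frac{V_v}{1+V_vR_\mu(0)}\,R_\mu(v-z').
$$
Here $R_\mu(0)\ge c\gamma$, so the fraction is at most $Cb_v$. By \eqref{A2}, the left-hand side of \eqref{open} with $L=L_0$ and $\tilde g=g^\mu$ is at most
$$
Cs^4N_y,\qquad N_y=\sum_vb_v\,e^{-c|v-y|/(\eta\ell)} .
$$
By Lemma \ref{L4}, inequality \eqref{short} therefore holds if $N_y\le\delta_0$, for a constant $\delta_0>0$ that does not depend on $\eta$.

By \eqref{b}, $\E e^{K\gamma N_y}\le\exp(Ce^K\eta^2\gamma)$ for every $K>0$. Hence
$$
\PP(N_y>\delta_0)\le\exp\{-\gamma(K\delta_0-Ce^K\eta^2)\}.
$$
Recall that $\gamma\ge c\log T$. Choosing first $K$ large and then $\eta$ small, we make this probability less than $T^{-5/\eps}$. The Borel--Cantelli lemma proves the claim.

\medskip\noindent{\sl Step 2. Long steps.} Keep this $\eta$, fix $\delta>0$, and choose $M$ as in \eqref{step}. Fix a finite $\delta\eta$-net of the unit $\sigma$-circle. For $v$ in the net, let $B_i$ be the disc of radius $\eta\ell$ centred at a lattice point nearest to $iM\ell v$.

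By \eqref{popen} and Markov's inequality, for each $J$ the probability that more than $J/\gamma$ of the first $J$ pairs $(B_i,B_{i+1})$ are not open is at most $C\gamma^{-4}$. There are $O(\gamma)$ dyadic values $J\le2T^{1/\eps}$, and $\gamma^{-3}$ is summable along a geometric sequence of $T$. So almost surely, for large $T$ and all $J\le T^{1/\eps}$, at most $2J/\gamma$ of the first $J$ pairs are not open.

Given $x$, choose $v$ in the net and $J\le|x|_\sigma/(M\ell)$ with $|x-JM\ell v|_\sigma\le2\delta\eta|x|_\sigma$. For the open pairs we use \eqref{step}. Each of the other pairs is crossed by $CM/\eta$ steps of type \eqref{short}. Another $C\delta|x|_\sigma/\ell$ such steps lead from $B_J$ to $B(x,\eta\ell)$. Thus
$$
\med_{B(0,\eta\ell)}u\ge\exp\Big\{-\big(\sqrt2+C\delta+o(1)\big)\frac{|x|_\sigma}\ell\Big\}\med_{B(x,\eta\ell)}u ,
$$
where $C$ does not depend on $\delta$.

\medskip\noindent{\sl Step 3. The endpoints.} At both ends, $O(\log T)$ steps \eqref{short} between concentric discs reduce the radius to $s_0\in[T^{\eps/4},2T^{\eps/4}]$. By \eqref{poly} and the first inequality in \eqref{harn}, the values of $u$ in $B(0,s_0)$ differ from each other by a factor of at most $\exp(CT^{\eps/4}\log T)$. The same is true in $B(x,s_0)$. Finally $u(x)\ge1/(1+V_x)\ge T^{-C}$. All these losses are $\exp(o(|x|/\ell))$, and $\delta$ is arbitrary.
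\end{proof}

We now pass from the Laplace transform to $p$, by the tilting argument of the G\"artner--Ellis theorem. Let $t^{\alpha/2+\eps}\le|x|\le t^{1-\eps}$. Choose $T$ so that
$$
N:=\frac tT=\frac\alpha2\cdot\frac{\sqrt2\,|x|_\sigma}{\ell(T)} .
$$
By \eqref{scales} such a $T$ exists, and $\log T\sim\frac2{2-\alpha}\log(t/|x|)$. Hence $T\ge t^\eps$ and $N\ge t^\eps$ for large $t$, and $\rho(T)\sim c_*T^{-\alpha}$. Solving for $N$ we find
$$
N\sim\Big(\frac{\alpha^2c_*|x|_\sigma^2}{2t^\alpha}\Big)^{\frac1{2-\alpha}}.
$$
So \eqref{MD} says that $\log p(x,t)\sim-(2/\alpha-1)N$. By Proposition \ref{P3}, applied with a smaller $\eps$, for each fixed $\xi>0$
\begin{equation}\label{LT}
\log g^0_{\xi/T}(0,x)=-\frac2\alpha\,\xi^{\alpha/2}N(1+o(1)).
\end{equation}

Since $\tau_x\ge1$, we have $p(x,s)\ge e^{-(s-t)}p(x,t)$ for $s\ge t$. Hence $p(x,t)\le2e^{t/T}g^0_{1/T}(0,x)$, and \eqref{LT} with $\xi=1$ gives the upper bound.

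For the lower bound fix $\xi>1$ and consider the probability measure
$$
e^{-\xi s/T}p(x,s)\,ds\big/g^0_{\xi/T}(0,x).
$$
By \eqref{LT} at points near $\xi$ and the exponential Chebyshev inequality, under this measure $s/t$ converges in probability to $\xi^{\alpha/2-1}<1$. So there is $s=\xi^{\alpha/2-1}t(1+o(1))<t$ with
$$
\log p(x,s)\ge\frac{\xi s}T+\log\frac{g^0_{\xi/T}(0,x)}{2t}=-\Big(\frac2\alpha-1\Big)\xi^{\alpha/2}N(1+o(1)).
$$
The return probability $\mathbf P_x(X_t=x)$ decreases in $t$, by the spectral theorem. Hence $p(x,t)\ge p(x,s)\mathbf P_x(X_t=x)$. With $B=B(x,Ct)$, reversibility and the Cauchy--Schwarz inequality give
$$
\mathbf P_x(X_t=x)\ge\frac{\mathbf P_x(X_{t/2}\in B)^2}{\sum_{z\in B}\tau_z}\ge t^{-C}.
$$
Here we used \eqref{poly} and the fact that the jump rates are at most $1$. Letting $\xi\downarrow1$ completes the proof. \qed

\section*{Appendix}

We first list the facts on the free walk used above. The local central limit theorem \cite[Chapter 2]{LL} and exponential tilting give
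\begin{equation}\label{A1}
\begin{gathered}
|q(x,r)-\Psi(x,r)|\le Cr^{-3/2}\quad(r\ge1),\\
q(x,r)\le\frac C{1+r}\exp\Big(-\frac{c|x|^2}{1+r+|x|}\Big)\quad(r\ge0).
\end{gathered}
\end{equation}
Since $R_\mu(x)=\int_0^\infty e^{-\mu r}q(x,r)dr$, we obtain for $0<\mu\le1$
\begin{equation}\label{A2}
R_\mu(0)=c_\sigma\log\frac1\mu+O(1),\qquad
R_\mu(x)\le C\Big(1+\log^+\frac1{\sqrt\mu\,(1+|x|)}\Big)e^{-c\sqrt\mu|x|}.
\end{equation}
Suppose that $\rho\to0$, $\sqrt\rho\,x\to v\ne0$ and $\mu/\rho\to\omega$ with $\re\omega>0$. Then, by dominated convergence,
\begin{equation}\label{A3}
R_\mu(x)\to\mathcal R_\omega(v):=\int_0^\infty e^{-\omega s}\Psi(v,s)\,ds=2c_\sigma K_0\big(\sqrt{2\omega}\,|v|_\sigma\big).
\end{equation}
Here $K_0$ is the Macdonald function, and $\log K_0(r)\sim-r$ as $r\to\infty$.

For $|\arg\mu|\le\theta$ the Fourier transform of $R_\mu$ is $(\mu+1-\hat a(\xi))^{-1}$. It is bounded by $C(|\mu|+|\xi|^2)^{-1}$ on $[-\pi,\pi]^2$. By Fourier inversion and the Hausdorff--Young inequality, for $c\rho\le|\mu|\le1$ and $j\ge2$,
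\begin{equation}\label{A4}
|R_\mu(x)|\le C\gamma,\qquad|R_\mu(x)-R_\rho(x)|\le\frac{C|\mu|}\rho,\qquad\sum_x|R_\mu(x)|^j\le\frac{C_j}{|\mu|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $\lambda_0=\gamma^{\eps/2}/T$, let $j\ge4/\eps$ be an integer, and put
$$
\chi(\lambda)=1-\big(1-e^{(\lambda/\lambda_0)^2}\big)^j .
$$
On the rays of $\Gamma_T$ we have $\re\lambda^2\le0$, and on its arc $|\lambda|\le\lambda_0$. So $|1-\chi(\lambda)|\le C|\lambda/\lambda_0|^{2j}$ on $\Gamma_T$. Also $|e^{\lambda t}|\le Ce^{-c|\lambda|T}$ there for $t\in[T,2T]$. By Minkowski's inequality, the contribution of $(1-\chi)F$ is at most $C\gamma^{3-\eps j}\le C/\gamma$.

The function $\chi$ decays like $e^{-c|\lambda/\lambda_0|^2}$ for $\pi/3\le|\arg\lambda|\le\theta$. So in the integral of $e^{\lambda t}\chi F$ we can move the contour to the line $\re\lambda=1/T$. On this line $|e^{\lambda t}\chi(\lambda)|\le Ce^{-(\mathop{\rm Im}\lambda/\lambda_0)^2}$. The segment $I_T$ contributes at most $C\gamma^\eps\delta$, and the rest of the line contributes at most $C\gamma^4e^{-c\gamma^\eps}$.
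\end{proof}

\end{document}
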